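# Symmetry breaking kernels for $(\mathrm{GL}(n+1,\mathbb R),\mathrm{GL}(n,\mathbb R))$ by Gram–Schmidt

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ditlevsen and Frahm proved that the symmetry breaking kernel between principal series of $\mathrm{GL}(n+1,\mathbb R)$ and $\mathrm{GL}(n,\mathbb R)$, divided by $n(n+1)$ explicit $L$-factors, is entire in the parameters and vanishes only in codimension at least two. We deduce both statements from one recursion on spaces of matrices. The proof uses only the Gram–Schmidt decomposition and the distributions $\operatorname{sgn}(t)^\varepsilon|t|^\mu$ on the line.

## 1. Introduction

### The theorem

A character of $\mathbb R^\times$ has the form $\chi(t)=\operatorname{sgn}(t)^\varepsilon|t|^\mu$, with sign $\varepsilon\in\{0,1\}$ and exponent $\mu\in\mathbb C$. Put $\operatorname{Re}\chi=\operatorname{Re}\mu$ and
$$L(z,\chi)=\pi^{-(z+\mu+\varepsilon)/2}\,\Gamma\Big(\frac{z+\mu+\varepsilon}{2}\Big).$$
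A family of distributions depending on several characters is *entire* if, for each choice of signs, its value on each test function is an entire function of the exponents.

For a matrix $x$, let $D_{2j-1}(x)$ be the minor on rows $1,\dots,j$ and columns $1,\dots,j$. Let $D_{2j}(x)$ be the minor on rows $2,\dots,j+1$ and columns $1,\dots,j$.

Let $n\ge1$ and $G=\mathrm{GL}(n+1,\mathbb R)$. Take characters $\chi_1,\dots,\chi_{n+1}$ with exponents $\lambda\in\mathbb C^{n+1}$, and $\psi_1,\dots,\psi_n$ with exponents $\nu\in\mathbb C^n$. For $g\in G$, let $x$ be $g$ with its rows in reverse order. The kernel of [DF, §2.2] and its normalizing factor are
$$K(g)=\big(\chi_{n+1}|\cdot|^{\frac n2}\big)(\det x)\prod_{i=1}^n\big(\chi_i\psi_{n+1-i}^{-1}|\cdot|^{-\frac12}\big)\big(D_{2i-1}(x)\big)\,\big(\psi_{n+1-i}\chi_{i+1}^{-1}|\cdot|^{-\frac12}\big)\big(D_{2i}(x)\big),$$
$$N=\prod_{i+j\le n+1}L(\tfrac12,\chi_i\psi_j^{-1})\prod_{i+j\ge n+2}L(\tfrac12,\chi_i^{-1}\psi_j).$$
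The function $K$ is locally bounded when the characters applied to $D_1,\dots,D_{2n}$ have nonnegative real part. It is the kernel of a $\mathrm{GL}(n,\mathbb R)$-intertwining operator from $\operatorname{Ind}(\chi_1\otimes\dots\otimes\chi_{n+1})$ to $\operatorname{Ind}(\psi_1\otimes\dots\otimes\psi_n)$.

**Theorem.** *For every $n\ge 1$ and every choice of signs:*

**(a)** *$\mathbf K=K/N$ extends to an entire family of distributions on $G$.*

**(b)** *The set of $(\lambda,\nu)$ with $\mathbf K=0$ is contained in a locally finite union of affine subspaces of codimension two.*

**(c)** *$\mathbf K\ne0$ whenever all the factors $L(1,\chi_i\chi_j^{-1})$ and $L(1,\psi_i\psi_j^{-1})$, $i\neq j$, are finite.*

Parts (a) and (b) give the main theorem of Ditlevsen and Frahm [DF, Theorem A] at full strength.

### Previous work

Frahm [F] constructed $K$ and continued it meromorphically. The proof of (a) and (b) in [DF, §§4–6] has three stages:

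1. Functional identities are computed for the Knapp–Stein operators of both groups.
2. Three families of Bernstein–Sato operators, given by noncommutative determinants, yield an entire but over-normalized family.
3. The functional identities remove the excess gamma factors and prove optimality.

This is the only proof I know of, and the later paper [DL] quotes the result from there.

A different explanation of the factor $N$ comes from Li, Liu, Su and Sun [LLSS]. They identify the corresponding open orbit integral with a Rankin–Selberg integral times gamma factors. A proof along that route needs their comparison theorem, Whittaker models, and the archimedean Rankin–Selberg theory [J] in holomorphic families.

### What is new

The contribution is the proof. We continue the kernel as a tempered distribution on the whole space of matrices, singular ones included, and add one minor at a time. Each step is a single change of variables, formula (6) below. It produces the correct $L$-factors at once, with their signs, and it also gives the non-vanishing.

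We use no Bernstein–Sato identities, Knapp–Stein operators, multiplicity one theorem or prior meromorphic continuation. No result of [DF], [F], [J] or [LLSS] is used. In particular, the functional identities [DF, Theorem B] are neither needed nor reproved.

Part (c) is not stated in [DF], although for trivial signs it follows from their formula for the spherical vector [DF, Theorem C]. They derive that formula from [LLSS] and [IS]. In §6 we recover it in a few lines.

The ingredients have precedents. Triangular coordinates are a classical way to continue powers of a determinant; see for example [R]. Alternating between rectangular and square matrices is modelled on the recurrences for Godement sections in [J], [IM] and [LLSS]. Identity (8) is a form of the Godement–Jacquet functional equation [GJ] for principal series, and we prove it directly.

## 2. Tools

**One variable.** For $\operatorname{Re}\chi>-\frac12$ put
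$$Z_\chi(t)=\frac{\chi(t)|t|^{-1/2}}{L(\frac12,\chi)}.$$
Beyond general facts on distributions and Haar measure, we quote only the following classical result ([GS, Ch. I §3, Ch. II §2] or [T, §2]).

> The family $Z_\chi$ extends to an entire family of tempered distributions on $\mathbb R$. For the Fourier transform with kernel $e^{2\pi\mathrm i tu}$ one has $\widehat{Z_\chi}=\mathrm i^{\varepsilon}Z_{\chi^{-1}}$, where $\varepsilon$ is the sign of $\chi$.

The function $1/L$ is entire. We have $L(z,\chi)=\infty$ exactly when $\chi(t)|t|^z=t^{-k}$ for an integer $k\ge0$. Such characters are closed under multiplication, so
$$L(\tfrac12,\chi)=L(\tfrac12,\chi')=\infty\quad\Longrightarrow\quad L(1,\chi\chi')=\infty. \tag{1}$$

We also use two standard consequences of the Banach–Steinhaus theorem. Tensor products of entire families of tempered distributions are entire. Pairing such a family with an entire family of Schwartz functions gives an entire function.

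**Triangular matrices.** Let $B\subset \mathrm{GL}_q=\mathrm{GL}(q,\mathbb R)$ be the upper triangular group. Write $db=\prod_{i\le j}db_{ij}$, and let $dA$ be Lebesgue measure on $q\times q$ matrices.

**Lemma 1.** *There is $\alpha\in C_c^\infty(\mathrm{GL}_q)$, $\alpha\ge0$, such that for all integrable $f$,*
$$\int f(A)\,dA=\int\!\!\int_B\alpha(A)\,f(Ab)\prod_{i=1}^q|b_{ii}|^{q-i}\,db\,dA .$$

*Proof.* The measure $d_rb=\prod_i|b_{ii}|^{-i}db$ is right invariant. Take $\alpha_0\ge0$ in $C_c^\infty(\mathrm{GL}_q)$, positive on $\mathrm O(q)$. The function $\beta(A)=\int_B\alpha_0(Ab^{-1})\,d_rb$ is smooth and right $B$-invariant. It is positive because $\mathrm{GL}_q=\mathrm O(q)B$, by Gram–Schmidt.

Hence $\alpha=\alpha_0/\beta$ satisfies $\int_B\alpha(Ab^{-1})\,d_rb=1$ on $\mathrm{GL}_q$. Insert this into $\int f(A)\,dA$ and substitute $A\mapsto Ab$, which has Jacobian $|\det b|^q$. ∎

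For characters $\sigma=(\sigma_1,\dots,\sigma_q)$, put $\sigma(b)=\prod_i\sigma_i(b_{ii})$ and $\Lambda(\sigma)=\prod_iL(\frac12,\sigma_i)$. On the space of all $q\times q$ matrices define the entire family of tempered distributions
$$T_\sigma(b)=\bigotimes_iZ_{\sigma_i}(b_{ii})\otimes\bigotimes_{i<j}1(b_{ij})\otimes\bigotimes_{i>j}\delta(b_{ij}).$$
If all $\operatorname{Re}\sigma_i>-\frac12$, then for Schwartz functions $f$,
$$\langle T_\sigma,f\rangle=\frac1{\Lambda(\sigma)}\int_Bf(b)\,\sigma(b)|\det b|^{-1/2}\,db. \tag{2}$$
For $f\in C_c^\infty(\mathrm{GL}_q)$ both sides are entire, so (2) then holds for every $\sigma$.

## 3. The recursion and holomorphy

For $m\ge0$, let $M_m$ be the space of real matrices with $\lfloor m/2\rfloor+1$ rows and $\lceil m/2\rceil$ columns. So $M_0$ is a point, and the next sizes are $1\times1$, $2\times1$, $2\times2$, $3\times2$, and so on. The minors $D_1,\dots,D_m$ are defined on $M_m$.

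Given characters $\omega_0,\dots,\omega_m$, put $\theta_k=\omega_{k-1}\omega_k^{-1}|\cdot|^{-1/2}$ and
$$K_m=\prod_{k=1}^m\theta_k(D_k),\qquad N_m=\prod_{\substack{0\le r<s\le m\\ s-r\text{ odd}}}L(\tfrac12,\omega_r\omega_s^{-1}),\qquad \mathbf K_m=\frac{K_m}{N_m}.$$
In particular $\mathbf K_0=1$. The *initial range* is the set of parameters with $\operatorname{Re}\theta_k\ge0$ for all $k$. There $N_m$ is finite and $K_m$ is bounded by a polynomial.

We also regard a distribution on $M_{m-1}$ as a distribution on $M_m$, constant in the additional row or column.

**Coordinates.** Fix $m\ge1$ and put $q=\lceil m/2\rceil$. Write $x\in M_m$ as $(A,y)$, with $A$ of size $q\times q$, as follows.

- If $m$ is odd, then $A=x$ and $y$ is absent.
- If $m$ is even, then $y$ is the first row of $x$, and $A$ is the transpose of the matrix of the other rows.

In both cases $D_m=\det A$. Put
$$r_i=m-1-2(q-i),\qquad \sigma_i=\omega_{r_i}\omega_m^{-1}\qquad(1\le i\le q).$$
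The $r_i$ are exactly the integers $0\le r<m$ with $m-r$ odd. Therefore
$$N_m=N_{m-1}\,\Lambda(\sigma). \tag{3}$$

The $i$-th column of $A$ enters $D_k$ exactly when $k>r_i$. Indeed, for odd $m$ it is column $i$ of $x$, which enters when $k\ge2i-1$. For even $m$ it is row $i+1$ of $x$, which enters when $k\ge2i$.

Replacing $A$ by $Ab$, with $b\in B$, scales the $i$-th column by $b_{ii}$ and adds multiples of earlier columns. So it multiplies $D_k$ by $\prod_{i:\,r_i<k}b_{ii}$. The product $\prod_{r_i<k\le m}\theta_k$ telescopes to $\sigma_i|\cdot|^{-(q-i)-1/2}$. Hence
$$K_m(Ab,y)\prod_i|b_{ii}|^{q-i}=K_{m-1}(A,y)\,\theta_m(\det A)\,\sigma(b)|\det b|^{-1/2}. \tag{4}$$

**Proposition 2.** *$\mathbf K_m$ extends to an entire family of tempered distributions on $M_m$.*

*Proof.* Let $\phi$ be a Schwartz function on $M_m$, and take parameters in the initial range. Lemma 1 and (4) give
$$\int K_m\phi=\iiint K_{m-1}(A,y)\,\sigma(b)|\det b|^{-1/2}\;\alpha(A)\,\theta_m(\det A)\,\phi(Ab,y)\,db\,dA\,dy. \tag{5}$$
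Divide by (3) and use (2):
$$\boxed{\;\langle\mathbf K_m,\phi\rangle=\Big\langle\mathbf K_{m-1}(A,y)\otimes T_\sigma(b),\ \alpha(A)\,\theta_m(\det A)\,\phi(Ab,y)\Big\rangle.\;} \tag{6}$$
On the support of $\alpha$, both $A$ and $A^{-1}$ are bounded. So the test function on the right is a Schwartz function of $(A,y,b)$, depending continuously on $\phi$ and holomorphically on $\theta_m$. The family $T_\sigma$ is entire, and $\mathbf K_{m-1}$ is entire by induction. The right side of (6) is therefore the required extension. ∎

From now on (6) holds for all parameters.

## 4. Non-vanishing

Let $U_m=\{\det A\ne0\}\subset M_m$. On $U_m$ consider the entire family of distributions
$$u_m=\theta_m(\det A)\,\mathbf K_{m-1}|_{U_m}.$$
For $\phi\in C_c^\infty(U_m)$ define
$$\phi^\sharp(A,y)=\int_{\mathrm{GL}_q}\phi(C^{-1},y)\,e^{2\pi\mathrm i\operatorname{tr}(CA)}\,|\det C|^{-q}\,dC.$$
This is a partial Fourier transform of a compactly supported smooth function, so it is a Schwartz function on $M_m$.

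**Lemma 3.** *For all parameters and all $\phi\in C_c^\infty(U_m)$,*
$$\langle\mathbf K_m,\phi\rangle=\Lambda(\sigma)^{-1}\langle u_m,\phi\rangle, \tag{7}$$
$$\langle\mathbf K_m,\phi^\sharp\rangle=c\,\Lambda(\sigma^{-1})^{-1}\langle u_m,\phi\rangle, \tag{8}$$
*where $c$ is a power of $\mathrm i$ depending only on the signs. If $\omega_m=\omega_{m-1}|\cdot|^{-1/2}$, then on all of $M_m$,*
$$\mathbf K_m=\mathbf K_{m-1}\prod_{i=1}^qL(1,\omega_{r_i}\omega_{m-1}^{-1})^{-1}. \tag{9}$$

*Proof.* All terms are entire, so we may work in the initial range. There (7) is immediate from (3). So is (9), because its hypothesis says that $\theta_m=1$.

For (8), take Fourier transforms with kernel $e^{2\pi\mathrm i\operatorname{tr}(Cb)}$. This pairs $b_{ij}$ with $C_{ji}$, and the one-variable transform exchanges $1$ and $\delta$. Hence $\widehat{T_\sigma}=c\,T_{\sigma^{-1}}$.

Fix $A\in\mathrm{GL}_q$ and $y$. Since $|\det C|^{-q}dC$ is a Haar measure, $b\mapsto\phi^\sharp(Ab,y)$ is the Fourier transform of $C\mapsto\phi(AC^{-1},y)|\det C|^{-q}$. The latter function lies in $C_c^\infty(\mathrm{GL}_q)$, so (2) applies to it and gives
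$$
\begin{aligned}
\langle T_\sigma(b),\phi^\sharp(Ab,y)\rangle
&=\frac c{\Lambda(\sigma^{-1})}\int_B\phi(Ab^{-1},y)\,\sigma(b)^{-1}|\det b|^{-q-1/2}\,db\\
&=\frac c{\Lambda(\sigma^{-1})}\int_B\phi(Ab,y)\,\sigma(b)|\det b|^{-1/2}\,db\\
&=\frac{c\,\Lambda(\sigma)}{\Lambda(\sigma^{-1})}\,\langle T_\sigma(b),\phi(Ab,y)\rangle .
\end{aligned}
$$
The second line uses that inversion on $B$ has Jacobian $\prod_{i\le j}|b_{ii}b_{jj}|^{-1}=|\det b|^{-q-1}$. Insert the result into (6) and apply (7). ∎

**Proposition 4.** *Suppose that $\mathbf K_{m-1}\ne0$, and that $L(1,\omega_r\omega_s^{-1})$ is finite for all $r,s\le m-1$ of equal parity. Then $\mathbf K_{m-1}|_{U_m}\ne0$, and $\mathbf K_m\ne0$ for every $\omega_m$.*

For $r=s$ the finiteness is automatic, since $L(1,1)=1$.

*Proof.* Suppose $\mathbf K_{m-1}|_{U_m}=0$. Then $\alpha(A)\mathbf K_{m-1}=0$, so (6) gives $\mathbf K_m=0$ for every $\omega_m$. This contradicts (9), whose right side is nonzero by hypothesis. The first claim follows.

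Now let $\omega_m$ be arbitrary. By the first claim, $u_m\ne0$. If $\mathbf K_m=0$, then (7) and (8) force
$$L(\tfrac12,\sigma_i)=L(\tfrac12,\sigma_j^{-1})=\infty$$
for some $i$ and $j$. By (1), $L(1,\omega_{r_i}\omega_{r_j}^{-1})=\infty$, contrary to hypothesis. ∎

## 5. Proof of the theorem

Take
$$(\omega_0,\dots,\omega_{2n})=(\chi_1,\psi_n,\chi_2,\psi_{n-1},\dots,\psi_1,\chi_{n+1}).$$
In this list $\chi_i$ precedes $\psi_j$ exactly when $i+j\le n+1$, so $N_{2n}=N$. Reversing the rows identifies $G$ with $U_{2n+1}$, and
$$\mathbf K=\big(\chi_{n+1}|\cdot|^{n/2}\big)(\det x)\cdot\mathbf K_{2n}|_{U_{2n+1}}. \tag{10}$$
The first factor is smooth and nowhere zero on $G$, and it is entire in $\chi_{n+1}$.

**(a)** This follows from (10) and Proposition 2.

**(c)** The hypothesis says that $L(1,\omega_r\omega_s^{-1})$ is finite for all $r,s\le2n$ of equal parity. Start from $\mathbf K_0=1$ and apply Proposition 4 for $m=1,\dots,2n+1$. The last application gives $\mathbf K_{2n}|_{U_{2n+1}}\ne0$, so $\mathbf K\neq0$.

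**(b)** On the nonempty open set where no $D_k$ vanishes, $K$ is smooth and nowhere zero for all parameters. The identity $\mathbf K=K/N$ holds on this set by analytic continuation. So $\mathbf K=0$ forces $N=\infty$, and hence $\lambda_i-\nu_j\in\frac12+\mathbb Z$ for some $i,j$.

By (c), $\mathbf K=0$ also forces $\lambda_k-\lambda_l\in\mathbb Z$ or $\nu_k-\nu_l\in\mathbb Z$ for some $k\ne l$. These conditions define two locally finite families of hyperplanes, and no member of the first is parallel to a member of the second. Their pairwise intersections therefore have codimension two, and together they contain the zero set. ∎

The equivariance of $K$ under the two Borel subgroups passes to $\mathbf K$ by analytic continuation. Thus $\mathbf K$ is a symmetry breaking kernel for all parameters.

## 6. A by-product: the spherical vector

This section is not needed for the theorem. Suppose all signs are trivial. The operator with kernel $\mathbf K$ sends the normalized spherical vector to a multiple of the normalized spherical vector. The multiple is the analytic continuation of $\int_{\mathrm O(n+1)}\mathbf K(k)\,dk$.

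**Corollary** ([DF, Theorem C]). *In the initial range, with a positive constant independent of $(\lambda,\nu)$,*
$$\int_{\mathrm O(n+1)}\mathbf K(k)\,dk=\mathrm{const}\cdot\prod_{i<j}L(1,\chi_i\chi_j^{-1})^{-1}\prod_{i<j}L(1,\psi_i^{-1}\psi_j)^{-1}.$$

*Proof.* Let all $\omega_r$ have trivial sign, and put $\gamma_m=\langle\mathbf K_m,e^{-\pi\|x\|^2}\rangle$, where $\|x\|^2=\sum x_{ij}^2$. By the Haar measure formula for $\mathrm{GL}_q=\mathrm O(q)B$, Lemma 1 also holds with $\alpha(A)\,dA$ replaced by a suitably normalized Haar measure $dk$ on $\mathrm O(q)$.

Use this version in (5). Since $\|kb\|=\|b\|$, $\theta_m(\det k)=1$ and $\langle T_\sigma,e^{-\pi\|b\|^2}\rangle=1$, we get
$$\gamma_m=\int_{\mathrm O(q)}\int\mathbf K_{m-1}(k,y)\,e^{-\pi\|y\|^2}\,dy\,dk. \tag{11}$$
So $\gamma_m$ does not depend on $\omega_m$, and we may compute it by (9):
$$\gamma_m=\gamma_{m-1}\prod_{i=1}^qL(1,\omega_{r_i}\omega_{m-1}^{-1})^{-1}.$$
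As $\gamma_0=1$ and $L(1,1)=1$, it follows that
$$\gamma_{2n+1}=\prod_{\substack{0\le r<s\le2n\\ s-r\text{ even}}}L(1,\omega_r\omega_s^{-1})^{-1}.$$
This is the product in the statement. By (10) and (11), $\gamma_{2n+1}$ is also the integral in the statement, up to the normalization of $dk$. ∎
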